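\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\title[Relation modules and Nielsen equivalence]{On relation modules and the\\ Nielsen equivalence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

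\begin{abstract}
We prove that Nielsen equivalence of $n$-tuples is decidable in every finitely generated virtually nilpotent group, for every $n\ge 6$. The main step is to show that, for any presentation of a finite group on at least six generators, the associated automorphisms of the free group act on the relation module through a full arithmetic group. In this range, this removes the redundancy hypothesis from a theorem of Grunewald and Lubotzky.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group and $F$ a free group of rank $n$ with a fixed basis, so that $n$-tuples in $G$ are the same as homomorphisms $F\to G$. Two tuples are `Nielsen equivalent' if they lie in the same orbit of $\Aut(F)$, and the Nielsen equivalence problem asks for an algorithm that decides when this happens. In this article we solve the problem for all virtually nilpotent groups $G$ and all $n\ge 6$.

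We recall that generating tuples of more than the minimal length form a single Nielsen class if $G$ is finite and soluble, by Dunwoody \cite{Dun}, or nilpotent, by Evans \cite{Ev}. Invariants of Nielsen classes have been constructed by Lustig and Moriah \cite{LM}, and Guyot \cite{Guy} has classified the classes in various abelian-by-cyclic groups. For nilpotent groups the decision problem is accessible to the algorithms of Grunewald and Segal \cite{GS}, because $\Aut(F)$ acts on $F^{\rm ab}$ through the arithmetic group ${\rm GL}_n(\ZZ)$. Passing to a finite extension raises a new difficulty, and as far as we are aware the problem has remained open even for virtually abelian groups.

To describe this difficulty, let $\pi$ be a surjection from $F$ to a finite group $Q$, with kernel $R$. The automorphisms $\alpha$ with $\pi\circ\alpha=\pi$ act on the relation module $R^{\rm ab}$, and one needs to know the image of this action. Grunewald and Lubotzky \cite{GL} proved that the image is arithmetic if $n\ge 4$ and $\pi$ is `redundant', in the sense that $R$ contains a member of a basis of $F$. The non-redundant case was left open. It cannot be avoided here, since it includes every presentation of $Q$ on the least possible number of generators.

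In Theorem \ref{arith} we prove arithmeticity for every $Q$ and every $\pi$, provided that $n\ge 6$. The argument has two parts. In \S\ref{rel sec} we use a theorem of Boggi, Putman and Salter \cite{BPS} to show that $R^{\rm ab}$ is rationally spanned by relations that lie in free factors of rank two. In \S\ref{trans sec} we write $F$ as a free product of three non-cyclic groups and use commutators to transport coefficients from one factor to another. This takes the place of the redundant generator. After applying Morita equivalence to each simple component of $\QQ[Q]$, one obtains a power of every elementary matrix.

Finally, in \S\ref{nielsen sec}, we pass from $R^{\rm ab}$ to the nilpotent quotients of $R$ and deduce the decidability result, which is part of Theorem \ref{main}. We also show there that a virtually abelian group has only finitely many classes of generating $n$-tuples if $n\ge 6$ and $n$ exceeds its rank, and that the number of such classes can be arbitrarily large.

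Our results leave open the cases $n\le 5$, and also the case of polycyclic groups that are not virtually nilpotent (see Remarks \ref{six} and \ref{limits}).

\section{Relation modules}\label{rel sec}

Throughout, $Q$ is a finite group, $\Lambda$ is the semisimple algebra $\QQ[Q]$, and modules are left modules. We write $I(G)$ for the augmentation ideal of $\ZZ[G]$ and $d(G)$ for the least number of generators of a group $G$.

\subsection{Derivations}

\subsubsection{} Given a surjective homomorphism $\pi:G\to Q$ with kernel $M$, we set
\[ A_G:=\ZZ[Q]\otimes_{\ZZ[G]}I(G)\qquad\text{and}\qquad D(g):=1\otimes(g-1)\in A_G .\]
Then $D(gh)=D(g)+\pi(g)D(h)$, and there is a natural exact sequence of $\ZZ[Q]$-modules
\begin{equation}\label{crowell}
0\to M^{\rm ab}\xrightarrow{D}A_G\xrightarrow{\partial}I(Q)\to 0
\end{equation}
in which $\partial D(g)=\pi(g)-1$ (see \cite{Cro}).

\begin{lemma}\label{fox} Let $(g_1,\dots,g_n)$ be a tuple in $G$.
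\begin{itemize}
\item[(i)] If the $g_i$ generate $G$, then the $D(g_i)$ generate $A_G$.
\item[(ii)] Passing to a Nielsen equivalent tuple multiplies the column $(D(g_i))_i$ on the left by a product of elementary matrices and of diagonal matrices with entries in $\pm Q$.
\item[(iii)] Suppose that $M$ is abelian. Then $g\mapsto(D(g),\pi(g))$ is a bijection from $G$ to the set of pairs $(a,q)$ with $\partial a=q-1$. If the $\pi(g_i)$ generate $Q$ and the $D(g_i)$ generate $A_G$, then the $g_i$ generate $G$.
\end{itemize}
\end{lemma}

\begin{proof} Claim (i) follows from the formulas $D(gh)=D(g)+\pi(g)D(h)$ and $D(g^{-1})=-\pi(g)^{-1}D(g)$. So does (ii), since Nielsen equivalence is generated by the moves $g_i\mapsto g_ig_j$ (for $j\neq i$) and $g_i\mapsto g_i^{-1}$.

The first assertion of (iii) follows from (\ref{crowell}), because $D(mg)=D(m)+D(g)$ for $m\in M$. For the second, let $H$ be the subgroup generated by the $g_i$. Then $H\to Q$ and $A_H\to A_G$ are surjective. On comparing the sequences (\ref{crowell}) for $H$ and $G$, one finds that $H\cap M=M$, and so $H=G$.
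\end{proof}

\subsubsection{}\label{setup} We now fix a free group $F$ of rank $n\ge 2$ and a surjection $\pi:F\to Q$ with kernel $R$. The map $D$ sends each basis of $F$ to a $\ZZ[Q]$-basis of $A_F$. We set
\[ C:=\QQ\otimes A_F\qquad\text{and}\qquad L:=\ker(\partial:C\to\Lambda),\]
and use $D$ to identify $\QQ\otimes R^{\rm ab}$ with $L$. The group
\[ \Gamma:=\{\alpha\in\Aut(F):\pi\circ\alpha=\pi\}\]
has finite index in $\Aut(F)$. It acts $\Lambda$-linearly on $C$ by the rule $\alpha(D(w))=D(\alpha(w))$, and this action preserves $A_F$ and $\partial$. We write $\widetilde\Delta$ and $\Delta$ for the images of $\Gamma$ in $\Aut_\Lambda(C)$ and $\Aut_\Lambda(L)$ respectively.

\subsection{Free factors}

\subsubsection{} Let $E$ be a free factor of $F$ of rank $m\ge1$, and set $\Lambda_E:=\QQ[\pi(E)]$. We write $C_E^0$ for the $\Lambda_E$-span of $D(E)$ and $L_E^0$ for the $\QQ$-span of $D(R\cap E)$. Then $C_E^0$ is free of rank $m$ over $\Lambda_E$. The sequence (\ref{crowell}) for $E\to\pi(E)$ shows that $L^0_E=C^0_E\cap L$ and, as $\Lambda_E$ is semisimple, that
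\begin{equation}\label{gaschutz}
L_E^0\cong\QQ\oplus\Lambda_E^{m-1}.
\end{equation}
We also set
\[ C_E:=\Lambda C_E^0\cong\Lambda\otimes_{\Lambda_E}C_E^0\qquad\text{and}\qquad L_E:=\Lambda L_E^0\cong\Lambda\otimes_{\Lambda_E}L_E^0 .\]
If $F=E*E'$, then $C=C_E\oplus C_{E'}$.

\subsubsection{} Let $\overline Y\to\overline\Sigma$ be a finite branched cover of closed oriented surfaces. Write $H^{\rm scc}$ for the subspace of $H_1(\overline Y,\QQ)$ spanned by the components of the preimages of those simple closed curves in $\overline\Sigma$ that avoid the branch points. Boggi, Putman and Salter \cite{BPS} prove that the intersection form is non-degenerate on $H^{\rm scc}$, and also that homology is spanned by loops lying over pairs of pants. The next result is a reformulation of the second of these statements, and we include its deduction from the first.

\begin{proposition}\label{span} The module $L$ is the sum of the modules $L_E$, as $E$ runs over the free factors of $F$ of rank two.
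\end{proposition}

\begin{proof} Identify $F$ with the fundamental group of the complement $\Sigma$ of $n+1$ disjoint open discs in a sphere. Let $Y\to\Sigma$ be the cover defined by $R$, so that $H_1(Y,\QQ)=L$, and let $\overline Y$ be the branched cover of the sphere obtained by capping off the boundary of $Y$.

Let $P$ be a member of a pants decomposition of $\Sigma$. Each complementary subsurface meets $P$ in a single curve and contains a boundary component of $\Sigma$, so this curve belongs to a basis of its fundamental group. By van Kampen's theorem, $\pi_1(P)$ is therefore a free factor $E$ of $F$ of rank two, defined up to conjugacy. The homology of the preimage of $P$ has image $L_E$ in $L$. We write $L'$ for the sum of these images over all $P$ and all pants decompositions.

The kernel of the surjection $L\to H_1(\overline Y,\QQ)$ is spanned by boundary curves, and so lies in $L'$. It is thus enough to show that any class $v\in H_1(\overline Y,\QQ)$ that is orthogonal to the image of $L'$ is zero.

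Fix a pants decomposition, and let $Z\subset\overline Y$ be the preimage of its curves, including the boundary curves of $\Sigma$. The Poincar\'e dual of $v$ vanishes on $\overline Y\setminus Z$, and so the exact sequence
\[ H_1(Z,\QQ)\cong H^1(\overline Y,\overline Y\setminus Z;\QQ)\to H^1(\overline Y,\QQ)\to H^1(\overline Y\setminus Z,\QQ)\]
shows that $v\in H^{\rm scc}$. On the other hand, every homotopically non-trivial simple closed curve in $\Sigma$ is isotopic to a boundary curve of some $P$, and so $v$ is orthogonal to $H^{\rm scc}$. Non-degeneracy now gives $v=0$.
\end{proof}

\section{Transvections}\label{trans sec}

In this section we construct unipotent elements of $\widetilde\Delta$. For a linear form $f$ and a vector $v$, we write $[f,v]$ for the linear map $x\mapsto f(x)v$. One then has
\[ [f',v']\circ[f,v]=[f,f'(v)v'].\]

\subsection{The basic construction}

\begin{definition} We write $\fu$ for the set of $X\in\End_\Lambda(C)$ such that $X^2=0$ and $1+mX\in\widetilde\Delta$ for some positive integer $m$.
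\end{definition}

\begin{lemma}\label{calculus} Let $X$ and $Y$ be elements of $\fu$.
\begin{itemize}
\item[(i)] $\QQ\cdot X\subseteq\fu$.
\item[(ii)] If $XY=YX=0$, then $X+Y\in\fu$.
\item[(iii)] If $XY=0$, then $YX\in\fu$.
\end{itemize}
\end{lemma}

\begin{proof} Claim (i) holds because $(1+mX)^k=1+kmX$. We may therefore rescale $X$ and $Y$ by a common integer so that $1+X$ and $1+Y$ lie in $\widetilde\Delta$. In (ii), their product is $1+X+Y$. In (iii), one has $(YX)^2=0$ and
\[ (1+Y)(1+X)(1-Y)(1-X)=1+YX.\qedhere\]
\end{proof}

\begin{lemma}\label{basic} Suppose that $F=E*E'$.
\begin{itemize}
\item[(i)] Let $y_1,\dots,y_m$ be a basis of $E$, and let $f_i:C\to\Lambda$ be the $\Lambda$-linear map that vanishes on $C_{E'}$ and satisfies $f_i(D(y_j))=\delta_{ij}$. Then $[f_i,v]\in\fu$ for all $v\in L^0_{E'}$.
\item[(ii)] Each $h\in\Hom_{\Lambda_E}(L_E^0,\Lambda_E)$ extends to a $\Lambda$-linear map $f:C\to\Lambda$ that vanishes on $C_{E'}$ and is such that $[f,v]\in\fu$ for all $v\in L^0_{E'}$.
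\end{itemize}
\end{lemma}

\begin{proof} By Lemma \ref{calculus}, the elements of $\fu$ that vanish on $C_{E'}$ and take values in $C_{E'}$ form a $\QQ$-vector space. In (i) we may therefore assume that $v=D(r)$ with $r\in R\cap E'$. Consider the automorphism that sends $y_i$ to $ry_i$ and fixes both $E'$ and the other $y_j$. It belongs to $\Gamma$ and acts on $C$ as $1+[f_i,v]$.

To prove (ii), we apply (i) to the basis $y_j':=wy_jw^{-1}$ of $E$, where $w\in E$. Write $f_j'$ for the corresponding linear forms. One has
\[ D(y_j')=\pi(w)D(y_j)-\partial D(y'_j)\cdot D(w).\]
If $x=\sum_ja_jD(y_j')$ lies in $L_E^0$, then $\sum_ja_j\partial D(y_j')=0$, and hence $x=\sum_ja_j\pi(w)D(y_j)$. It follows that
\[ f_j'(x)=f_j(x)\pi(w)^{-1}\qquad\text{for all }x\in L^0_E.\]
Since $\Lambda_E$ is semisimple, $h$ extends to $C_E^0$. It is thus a $\QQ$-linear combination of the maps $x\mapsto f_j(x)q$ with $q\in\pi(E)$. The corresponding combination $f$ of the forms $f'_j$, for varying $w$, has the required properties.
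\end{proof}

\subsection{Three free factors}

The maps given by Lemma \ref{basic} involve only certain elements of $Q$ as coefficients. The following result shows that a third factor allows one to reach all of $Q$.

\begin{proposition}\label{three} Suppose that $F=E_1*E_2*E_3$, where each $E_i$ has rank at least two. If $i\ne j$, then $\fu$ contains every element of $\Hom_\Lambda(C_{E_i},L_{E_j})$, extended by zero on the other two summands of $C$.
\end{proposition}

\begin{proof} We abbreviate a subscript $E_i$ to $i$, and the letters $i,j,k$ will always denote distinct indices. Set
\[ \fu_{ij}:=\fu\cap\Hom_\Lambda(C_i,L_j),\]
and write $\fv_{ij}$ for the image of $\fu_{ij}$ under restriction to $\Hom_\Lambda(L_i,L_j)$. By Lemma \ref{calculus} these are $\QQ$-vector spaces. If $X\in\fu_{ij}$ and $Y\in\fu_{jk}$, then $XY=0$, and $YX$ depends only on the restriction of $Y$ to $L_j$. Lemma \ref{calculus}(iii) therefore gives
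\begin{equation}\label{compose}
\fv_{jk}\circ\fu_{ij}\subseteq\fu_{ik}\qquad\text{and}\qquad\fv_{jk}\circ\fv_{ij}\subseteq\fv_{ik}.
\end{equation}

We first show that $\fv_{ij}=\Hom_\Lambda(L_i,L_j)$. Set $L_i^\vee:=\Hom_{\Lambda_i}(L_i^0,\Lambda_i)$, and extend its elements to $\Lambda$-linear maps $L_i\to\Lambda$. As $L_i^0$ is projective over $\Lambda_i$, one has
\[ \Hom_\Lambda(L_i,L_j)=L_i^\vee\otimes_{\Lambda_i}L_j .\]
This space is therefore spanned by the maps $[h,qv]$ with $h\in L_i^\vee$, $q\in Q$ and $v\in L_j^0$. So we must show that the set
\[ S_{ij}:=\{q\in Q:[h,qv]\in\fv_{ij}\text{ for all }h\in L_i^\vee\text{ and }v\in L_j^0\}\]
is equal to $Q$.

Lemma \ref{basic}(ii), applied with $E=E_i$ and $E'=E_j*E_k$, shows that $1\in S_{ij}$. Since $L_j^0$ is stable under $\pi(E_j)$, it follows that $\pi(E_j)\subseteq S_{ij}$. Next, since $E_j$ has rank at least two, (\ref{gaschutz}) provides $v_j\in L_j^0$ and $h_j\in L_j^\vee$ with $h_j(v_j)=1$. Then
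\[ [h_j,q'v]\circ[h,qv_j]=[h,qq'v]\qquad\text{for all }h\in L_i^\vee,\ v\in L_k^0,\ q,q'\in Q,\]
and so (\ref{compose}) implies that $S_{ij}S_{jk}\subseteq S_{ik}$.

Each of these sets contains $1$. Hence $S_{ij}\subseteq S_{ik}$ and $S_{jk}\subseteq S_{ik}$ for every ordering of the indices, and so all six sets coincide. Their common value is closed under multiplication and contains $\pi(E_1)$, $\pi(E_2)$ and $\pi(E_3)$. It is therefore equal to $Q$.

Now let $f$ be one of the coordinate forms attached to a basis of $E_i$, and let $v\in L_k$. Then $[f,v_j]\in\fu_{ij}$ by Lemma \ref{basic}(i), and $[h_j,v]\in\fv_{jk}$ by what we have just proved. By (\ref{compose}), their composite $[f,v]$ lies in $\fu_{ik}$. Maps of this form span $\Hom_\Lambda(C_i,L_k)$, and the result follows.
\end{proof}

\subsection{Simple components}\label{morita}

Let $e$ be a primitive central idempotent of $\Lambda$ and $\varepsilon$ a primitive idempotent of $\Lambda e$. Then $\mathcal D:=\varepsilon\Lambda\varepsilon$ is a division algebra, and $M\mapsto\varepsilon M$ is an equivalence from $\Lambda e$-modules to $\mathcal D$-vector spaces that respects reduced norms of endomorphisms. We set
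\[ V:=\varepsilon C\qquad\text{and}\qquad W:=\varepsilon L,\]
and note that $\dim_{\mathcal D}W\ge n-1$, by (\ref{gaschutz}). We identify $\End_{\mathcal D}(V)$ with the set of $\Lambda$-endomorphisms of $C$ that vanish on $(1-e)C$.

\begin{definition} A non-zero vector $v\in W$ is `good' if $[\varphi,v]\in\fu$ for every $\mathcal D$-linear form $\varphi$ on $V$ with $\varphi(v)=0$.
\end{definition}

\begin{proposition}\label{good} If $n\ge6$, then $W$ has a basis of good vectors.
\end{proposition}

\begin{proof} By Proposition \ref{span}, it suffices to show that a non-zero vector $v\in\varepsilon L_{E_3}$ is good whenever $E_3$ is a free factor of rank two. As $n\ge 6$, we can write $F=E_1*E_2*E_3$ with each factor of rank at least two.

Let $\varphi$ be a linear form on $V$ with $\varphi(v)=0$. Write $\varphi=\varphi_1+\varphi_2+\varphi_3$, where $\varphi_i$ vanishes on $\varepsilon C_{E_j}$ for $j\neq i$. Then $\varphi_i(v)=0$ for each $i$, and so Lemma \ref{calculus}(ii) reduces us to showing that each $[\varphi_i,v]$ lies in $\fu$. For $i=1,2$ this follows from Proposition \ref{three}.

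To deal with $i=3$, choose a non-zero $u\in\varepsilon L_{E_1}$, as is possible by (\ref{gaschutz}). Choose also a form $\psi$ that vanishes on $\varepsilon C_{E_2}\oplus\varepsilon C_{E_3}$ and has $\psi(u)=1$. By Proposition \ref{three}, both $X:=[\varphi_3,u]$ and $Y:=[\psi,v]$ lie in $\fu$. Since $\varphi_3(v)=0$, one has $XY=0$. Lemma \ref{calculus}(iii) therefore shows that $YX=[\varphi_3,v]$ lies in $\fu$.
\end{proof}

\section{Arithmeticity}

\subsection{Statement of the result}

We keep the notation of \S\ref{setup}, and write $\Nrd$ for reduced norms, which take values in the centre of $\Lambda$. Let $\bG$ be the algebraic group over $\QQ$ of $\Lambda$-automorphisms of $L$ of reduced norm one. Let $\bS$ be the group of $\Lambda$-automorphisms $\theta$ of $C$ with $\partial\circ\theta=\partial$ and $\Nrd(\theta)=1$. We write $\bG(\ZZ)$ and $\bS(\ZZ)$ for the stabilisers of the lattices $R^{\rm ab}$ and $A_F$.

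\begin{theorem}\label{arith} Assume that $n\ge 6$. Then, for every finite group $Q$ and every surjection $\pi:F\to Q$,
\begin{itemize}
\item[(i)] the group $\Delta$ is commensurable with $\bG(\ZZ)$, and
\item[(ii)] the group $\widetilde\Delta$ is commensurable with $\bS(\ZZ)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{six} For redundant $\pi$ and $n\ge4$, claim (i) is the main theorem of \cite{GL}, where it is also deduced from the presence of enough unipotent elements. Related results for mapping class groups are proved in \cite{Loo} and \cite{GLLM}. The bound $n\ge 6$ is needed in order to apply Proposition \ref{three}. We do not know whether Theorem \ref{arith} holds for all $\pi$ when $n$ is $4$ or $5$.
\end{remark}

\begin{remark} The `primitive homology' $L^{\rm pr}$ of Farb and Hensel \cite{FH} is the span of the classes $D(x^m)$, where $x$ belongs to a basis of $F$ and $x^m\in R$. Malestein and Putman \cite{MP} show that it can be a proper subspace of $L$. For $n\ge 6$, Theorem \ref{arith} determines it. Indeed, $L^{\rm pr}$ is stable under $\Lambda$ and $\Gamma$, and hence under $\bG$, so each component $eL^{\rm pr}$ is either zero or $eL$. Since $D(x^m)=(1+\pi(x)+\dots+\pi(x)^{m-1})D(x)$, the second case occurs precisely when some such $\pi(x)$ fixes a non-zero vector of the simple $\Lambda e$-module.
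\end{remark}

\subsection{The proof of Theorem \ref{arith}}

We use the following theorem of Bass and Vaserstein (see \cite{Bass} and \cite{Vas}). Let $\mathcal O$ be an order in a finite-dimensional division algebra over $\QQ$, and let $k\ge3$ and $m\ge1$. Then the elementary matrices with off-diagonal entry in $m\mathcal O$ generate a subgroup of finite index in the group ${\rm SL}_k(\mathcal O)$ of matrices of reduced norm one.

We first note that, by Lemma \ref{fox}(ii), the reduced norm of each element of $\widetilde\Delta$ lies in the finite group $\Nrd(\pm Q)$. Since $\Gamma$ acts trivially on $C/L$, the same holds for $\Delta$. It therefore suffices to show that $\Delta$ and $\widetilde\Delta$ contain subgroups of finite index in $\bG(\ZZ)$ and $\bS(\ZZ)$ respectively.

Fix $e$ as in \S\ref{morita}, an order $\mathcal O$ in $\mathcal D$, and a basis $v_1,\dots,v_k$ of $W$ consisting of good vectors. Here $k\ge 5$. Extend the dual basis to linear forms $\varphi_1,\dots,\varphi_k$ on $V$. For $a\ne b$ and $\delta\in\mathcal D$, the form $x\mapsto\varphi_a(x)\delta$ vanishes on $v_b$, and so $[\varphi_a,\delta v_b]\in\fu$.

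By letting $\delta$ run over a $\ZZ$-basis of $\mathcal O$, we find an integer $m\ge 1$ such that $\Delta$ contains every elementary matrix with off-diagonal entry in $m\mathcal O$, extended by the identity on $(1-e)L$. Hence $\Delta$ contains a subgroup of finite index in ${\rm SL}_k(\mathcal O)$ that acts trivially on $(1-e)L$. The product of these subgroups over all $e$ is commensurable with $\bG(\ZZ)$, and this proves (i).

To prove (ii), we observe that the kernel of the restriction map $\bS(\ZZ)\to\bG(\ZZ)$ consists of the maps $1+X$ with $X$ in a lattice of $\Hom_\Lambda(C/L,L)$. As $e$ varies, this space is spanned by the maps $[\varphi,v_a]$ with $\varphi(W)=0$, all of which lie in $\fu$. Thus $\widetilde\Delta$ contains a subgroup of finite index in the kernel, and (ii) follows from (i). \qed

\section{Nielsen equivalence}\label{nielsen sec}

\subsection{Statement of the main result}

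\begin{theorem}\label{main} Let $G$ be a finitely generated group and let $n\ge6$.
\begin{itemize}
\item[(i)] If $G$ is virtually nilpotent, then there is an algorithm that decides whether two $n$-tuples in $G$, given as words in a fixed finite generating set, are Nielsen equivalent.
\item[(ii)] If $G$ is virtually abelian and $n>d(G)$, then $G$ has only finitely many Nielsen classes of generating $n$-tuples.
\item[(iii)] For each odd prime $p$ there is a group that is both metabelian and virtually abelian, has rank $5$, and has at least $p^{p(p-1)/2}$ Nielsen classes of generating $6$-tuples.
\end{itemize}
\end{theorem}

\begin{remark}\label{limits} The tuples in (i) need not generate $G$. The algorithm uses a finite amount of data depending on $G$ and $n$, and we do not claim that it is uniform in $G$. For a general polycyclic group the same approach would require an analogue of Theorem \ref{arith} for infinite virtually abelian groups $Q$, which we have not proved.
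\end{remark}

\begin{remark} The invariant that we use to prove (iii) is a torsion invariant of the kind introduced in \cite{LM}. A similar connection between Nielsen classes and ${\rm SK}_1$ occurs for abelian-by-cyclic groups in \cite{Guy}.
\end{remark}

\subsection{Nilpotent quotients}

We return to the setting of \S\ref{setup}, and write $\fr$ for the kernel of $\QQ[F]\to\Lambda$. For each $i\ge 0$ there is a surjection
\begin{equation}\label{graded}
L^{\otimes i}\otimes_\QQ\Lambda\to\fr^i/\fr^{i+1},\qquad D(r_1)\otimes\dots\otimes D(r_i)\otimes\pi(w)\mapsto(r_1-1)\cdots(r_i-1)w,
\end{equation}
where $r_j\in R$ and $w\in F$. It is $\Gamma$-equivariant for the trivial action on $\Lambda$.

Fix $c\ge1$ and set $B:=\QQ[F]/\fr^{c+1}$. By (\ref{graded}) and its integral analogue, $B$ has finite dimension and the image of $\ZZ[F]$ is a $\Gamma$-stable lattice in $B$. We use this lattice and $R^{\rm ab}$ to define integral points in ${\rm GL}(B\oplus L)$.

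\begin{proposition}\label{nilp} Assume that $n\ge6$. Let $\Delta_B$ be the image of $\Gamma$ in ${\rm GL}(B\oplus L)$, and let $\bH$ be its Zariski closure. Then $\Delta_B$ has finite index in $\bH(\ZZ)$.
\end{proposition}

\begin{proof} Let $\bU$ be the kernel of the action of $\bH$ on $L$. The ideals $\fr^i/\fr^{c+1}$ are $\bH$-stable and the maps (\ref{graded}) for $i\le c$ are $\bH$-equivariant, since the same is true for the dense subgroup $\Delta_B$. Hence $\bU$ acts trivially on each graded piece of $B$, and so is unipotent.

Let $\bU_0$ be the Zariski closure of $\Delta_B\cap\bU$. This is a normal subgroup of $\bH$, and there is an induced homomorphism
\[ \Delta=\Delta_B/(\Delta_B\cap\bU)\to\bH/\bU_0\]
with dense image. By Theorem \ref{arith}, a subgroup of finite index in $\Delta$ is a direct product of subgroups of finite index in groups ${\rm SL}_k(\mathcal O)$ with $k\ge5$. By superrigidity \cite[Ch.~VIII]{Mar}, the Zariski closure of the image of each factor in any finite-dimensional complex representation has semisimple identity component. As the factors commute, the identity component of $\bH/\bU_0$ is semisimple. Its normal unipotent subgroup $\bU/\bU_0$ is therefore trivial.

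Thus $\Delta_B\cap\bU$ is Zariski dense in $\bU$, and so has finite index in $\bU(\ZZ)$ (see \cite[Ch.~II]{Rag}). In addition, the image of $\bH(\ZZ)$ in ${\rm GL}(L)$ consists of integral points of the Zariski closure of $\Delta$, and so contains $\Delta$ with finite index by Theorem \ref{arith}(i). These two facts imply the result.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

\subsubsection{} To prove (i) we use Algorithm A of Grunewald and Segal \cite{GS}. Its data are an explicitly given linear algebraic group $\bH$ over $\QQ$, an explicitly given rational representation of $\bH$ over $\QQ$, and a subgroup of finite index in $\bH(\ZZ)$ for which one has a bound on the index and a membership test. It decides whether two given rational vectors lie in the same orbit of that subgroup.

For any fixed subgroup of finite index such a test exists. Indeed, $\bH(\ZZ)$ is finitely generated, so one may fix generators together with their action on the cosets, and then search for an expression of a given matrix as a word in these generators.

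Choose a torsion-free nilpotent normal subgroup $N$ of finite index in $G$, and an integer $c\ge1$ that bounds its class. The set $\Hom(F,G/N)$ is finite. We fix a representative of each of its $\Aut(F)$-orbits and, for each of its elements, an automorphism that carries it to its representative.

Let $\phi,\phi':F\to G$ be given. If their images in $\Hom(F,G/N)$ lie in different orbits, then they are not equivalent. Otherwise we may assume that both images are equal to one of the finitely many representatives $\pi$. We take $Q$ to be $\pi(F)$. Any automorphism $\alpha$ with $\phi'=\phi\circ\alpha$ must then belong to $\Gamma$.

Let $\mathfrak n$ be the kernel of $\QQ[G]\to\QQ[G/N]$, and consider the finite-dimensional algebra $B_G:=\QQ[G]/\mathfrak n^{c+1}$. Since $\QQ[G]$ is free over $\QQ[N]$ on a set of coset representatives, $\mathfrak n^{c+1}\cap\QQ[N]$ is the $(c+1)$-st power of the augmentation ideal of $\QQ[N]$. By a theorem of Jennings \cite{Jen}, this power contains no element $g-1$ with $1\ne g\in N$. Hence $G$ embeds in $B_G^\times$.

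As $\phi(R)\subseteq N$, the map $\phi$ induces an algebra homomorphism $\bar\phi:B\to B_G$, and the last observation shows that $\bar\phi$ determines $\phi$. The matrix of $\bar\phi$ can be computed from the given words, by using a fixed basis of $B$ that consists of images of elements of $F$ and a fixed multiplication table for $B_G$. The same applies to $\phi'$.

It follows that $\phi$ and $\phi'$ are Nielsen equivalent if and only if $\bar\phi$ and $\bar\phi'$ lie in the same orbit of $\Delta_B$ on $\Hom_\QQ(B,B_G)$. By Proposition \ref{nilp}, the algorithm of Grunewald and Segal decides this.

\subsubsection{} To prove (ii), fix an abelian normal subgroup $M$ of finite index in $G$ and set $Q:=G/M$. There are finitely many surjections $F\to Q$, so we may fix one of them, $\pi$, and consider only the surjections $\phi:F\to G$ that lift it. By Lemma \ref{fox}, each such $\phi$ induces, and is determined by, a surjection $\phi_*:A_F\to A_G$ with $\partial\circ\phi_*=\partial$.

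Let $\mathcal E$ be the set of all surjections of $\ZZ[Q]$-modules $A_F\to A_G$. Write $\mathcal G$ for the automorphism group of the module $A_F$, and $\mathcal G^1$ for the kernel of $\Nrd$ on $\mathcal G$. If $\phi'_*=\phi_*\circ\theta$ with $\theta\in\mathcal G^1$, then $\partial\circ\theta=\partial$, and so $\theta\in\bS(\ZZ)$. By Theorem \ref{arith}(ii), it is therefore enough to show that $\mathcal G^1$ has finitely many orbits on $\mathcal E$.

The kernels $K$ of the elements of $\mathcal E$ are $\ZZ[Q]$-lattices of a fixed rank. By the Jordan--Zassenhaus theorem they fall into finitely many isomorphism classes. Each group ${\rm Ext}^1_{\ZZ[Q]}(A_G,K)$ is finitely generated and torsion, and hence finite. It follows that $\mathcal G$ has finitely many orbits on $\mathcal E$.

The group $\Nrd(\mathcal G)$ lies in the finitely generated group $\mathcal U$ of units of the maximal order in the centre of $\Lambda$. So it remains to show that, for each $a\in\mathcal E$, the reduced norms of the elements of $\mathcal G$ that fix $a$ form a subgroup of finite index in $\mathcal U$.

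The module $A_G$ is generated by $d(G)<n$ elements, and so $\QQ\otimes\ker(a)$ has a direct summand isomorphic to $\Lambda$. We can thus choose $v\in\ker(a)$ and a $\ZZ[Q]$-linear map $f:A_F\to\ZZ[Q]$ such that $f(v)$ is a positive integer $m$. For each central unit $u$ of $\ZZ[Q]$ of the form $1+mz$ with $z\in\ZZ[Q]$, set
\[ \theta_u:=1+[f,zv].\]
This map preserves $A_F$ and satisfies $a\circ\theta_u=a$. On $C=\Lambda v\oplus\ker(f)$ it acts as $u$ on the first summand and trivially on the second. Hence it lies in $\mathcal G$, with inverse $\theta_{u^{-1}}$, and $\Nrd(\theta_u)=\Nrd(u)$. The units $u$ form a subgroup of finite index in $\mathcal U$, and $\Nrd$ raises each of their components to a fixed positive power. Their reduced norms therefore also form a subgroup of finite index, as required.

\subsubsection{} To prove (iii) we take $Q=(\ZZ/p)^3$. The group
\[ {\rm SK}_1(\ZZ[Q])\cong K_1(\ZZ[Q])/\ZZ[Q]^\times\]
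then has order $p^{p(p-1)/2}$, by a result of Alperin (see \cite[Ch.~9]{Oli}). Since $\ZZ[Q]$ has Krull dimension one, each of its elements is represented by a matrix in ${\rm SL}_2(\ZZ[Q])$ (see \cite{Bass}).

Let $F_5$ be free on $x_1,\dots,x_5$, and let $\pi:F_5\to Q$ send $x_1,x_2,x_3$ to a basis of $Q$ and $x_4,x_5$ to $1$. Write $R_5$ for its kernel and set $G:=F_5/[R_5,R_5]$. This group is metabelian and virtually abelian, and $d(G)=5$ because $G^{\rm ab}\cong\ZZ^5$. By (\ref{crowell}) one has $A_G=A_{F_5}=\ZZ[Q]^5$.

Given a generating $6$-tuple $g$ of $G$, form the $6\times5$ matrix with rows $D(g_i)$. It defines a surjection $\ZZ[Q]^6\to\ZZ[Q]^5$. The kernel is stably free of rank one over a commutative ring, and hence free. The matrix can therefore be made invertible by adding a sixth column. Two such completions differ by right multiplication by a triangular matrix with diagonal $(1,\dots,1,u)$ for some unit $u$, and so define the same class
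\[ \kappa(g)\in K_1(\ZZ[Q])/\ZZ[Q]^\times .\]
By Lemma \ref{fox}(ii), this class depends only on the Nielsen class of $g$.

Now let $T\in{\rm SL}_2(\ZZ[Q])$. Since $\partial D(x_4)=\partial D(x_5)=0$, Lemma \ref{fox}(iii) gives elements $g_1,\dots,g_5$ of $G$ such that $\pi(g_i)=\pi(x_i)$ and the $D(g_i)$ are the rows of ${\rm diag}(1_3,T)$. The same lemma shows that these elements generate $G$. The invariant $\kappa(g_1,\dots,g_5,1)$ is the class of $T$. Hence $\kappa$ is surjective, and this proves (iii). \qed

\end{document}
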